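\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Monotone Energy and Pointwise Convergence of the Bilinear Hilbert and Ergodic Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berkson and Demeter that the discrete bilinear ergodic and Hilbert averages defined by a Lebesgue space isometry converge a.e.\ and in the mean on $L^{p_1}\times L^{p_2}$ ($1<p_1,p_2<\infty$, $p_1^{-1}+p_2^{-1}<3/2$). The case of bounded integrable functions, which contains the double recurrence theorems of Bourgain and of Demeter, is proved from first principles by differentiating one scalar integral along the heat flow. This step uses no tiles, entropy bounds, matrix inequalities or maximal functions. As in the original proof, Lacey's maximal theorem then extends the convergence by density.
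\end{abstract}

\section{Introduction\label{sec1}}

Let $(\Omega,\mu)$ be a measure space, and let $\mathcal{A}(\mu)$ be the space of measurable functions $\Omega\to\C$ modulo null functions. The following averages are the subject of this note.

\begin{definition}
Given a linear bijection $U$ of $\mathcal{A}(\mu)$, functions $f,g\in\mathcal{A}(\mu)$, and an integer $k\geq1$, put
\[
A_{k,U}(f,g)=\frac1k\sum_{n=0}^{k-1}(U^nf)(U^{-n}g),\qquad
H_{k,U}(f,g)=\sum_{0<|n|\leq k}\frac{(U^nf)(U^{-n}g)}{n}.
\]
\end{definition}

The basic convergence result is due to Bourgain \cite{Bou} for the ergodic averages $A_{k,U}$ and to Demeter \cite{Dem} for the Hilbert averages $H_{k,U}$.

\begin{theorem}
\label{finite}If $\mu(\Omega)<\infty$, $U$ is composition with an invertible measure-preserving transformation, and $f,g\in L^\infty(\mu)$, then $A_{k,U}(f,g)$ and $H_{k,U}(f,g)$ converge a.e.\ as $k\to\infty$.
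\end{theorem}

Our purpose is to give a simple proof of the following extension, which is the main theorem of Berkson and Demeter \cite{BD}. Theorem \ref{finite} is not assumed, and will be proved along the way.

\begin{theorem}
\label{main}Let $(\Omega,\mu)$ be sigma-finite, and let $U$ be a linear bijection of $\mathcal{A}(\mu)$ with these two properties:
\begin{enumerate}
\item[(i)] $U$ and $U^{-1}$ preserve a.e.\ limits of sequences;
\item[(ii)] $U$ maps $L^p(\mu)$ isometrically onto itself for every $0<p\leq\infty$.
\end{enumerate}
Let $f\in L^{p_1}(\mu)$ and $g\in L^{p_2}(\mu)$, where
\begin{equation}
1<p_1,p_2<\infty,\qquad \frac1{p_1}+\frac1{p_2}=\frac1{p_3}<\frac32. \label{exps}
\end{equation}
Then, as $k\to\infty$, both $A_{k,U}(f,g)$ and $H_{k,U}(f,g)$ converge a.e.\ and in the metric of $L^{p_3}(\mu)$.
\end{theorem}

\begin{remark}
Neither (i) nor sigma-finiteness will be used. So the proof also covers invertible measure-preserving transformations of arbitrary measure spaces (Corollary 4 of \cite{BD}).
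\end{remark}

Lacey's maximal theorem \cite{Lacey} shows that the pairs $(f,g)$ for which convergence holds form a closed set. The problem is then to prove convergence on a dense class. In \cite{BD} this is done by discretizing and transferring the oscillation theorem of \cite{Dem}, whose proof is a long time-frequency argument. Variational estimates are now also known for the averages \cite{DOP,BeDu} and for the truncated bilinear Hilbert transform \cite{ZF}, and Krause \cite{Kra} has given a modern treatment of Bourgain's entropy method. A different approach comes from the work of OpenAI \cite{OA1,OA2} on the more general triangular Hilbert transform. It follows a matrix energy $\operatorname{tr}(R^*R)^{3/2}$ along a heat flow, and it needs the Hessian calculus for this trace, operator monotonicity, and a mixed trace inequality. For the variation of sharp truncations it also needs an estimate for modulated windows.

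We take our strategy from \cite{OA1,OA2}: bound a trilinear form by the dissipation of a cubic energy, switch the dual function on and off as the scale grows, and make that function small so that the switches are cheap. (Earlier telescoping energies for multilinear forms are due to Kova\v{c} \cite{Kov} and Durcik \cite{Dur}.) The new point is that for a single transformation a \emph{scalar} energy suffices. It is the integral of the cube of a local $L^2$ norm of Gaussian windowed Fourier transforms. Its monotonicity follows from integration by parts, in a computation akin to those of Carlen \cite{Car}. Its dissipation controls the trilinear form by the Vandermonde identity and the Cauchy--Schwarz inequality. The energy is defined directly for sequences, so no oscillation estimate has to be discretized. It also handles even and odd kernels together, so one Tauberian lemma yields both $A_{k,U}$ and $H_{k,U}$.

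Apart from textbook facts, the only result we quote is Lacey's theorem (Theorem \ref{lacey} below). It is an input of \cite{BD} as well, and here it serves only for the final passage from $L^1\cap L^\infty$ to $L^{p_1}\times L^{p_2}$. Some estimate of this kind is unavoidable: by uniform boundedness, Theorem \ref{main} for the shift on $\Z$ implies that the discrete bilinear Hilbert transform is bounded throughout the range (\ref{exps}).

Section \ref{sec2} contains the transference and Tauberian lemmas and the maximal inequality. The energy argument occupies \S\ref{sec3}, and Theorem \ref{main} is deduced in \S\ref{sec4}.

From now on $U$ is as in Theorem \ref{main}. A \emph{sequence} is a function $a:\Z\to\C$, and $\tau^ma=a(\cdot+m)$. For $f\in\mathcal{A}(\mu)$ and $\omega\in\Omega$, we write $f_\omega$ for the sequence $n\mapsto(U^nf)(\omega)$. The indicator of a set $E$ is $\chi_E$. The circle $\T=\R/2\pi\Z$ carries normalized measure. The heat kernel is
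\[
\gamma_s(y)=(4\pi s)^{-1/2}e^{-y^2/4s},\qquad \gamma=\gamma_1;
\]
thus $\partial_s\gamma_s=\gamma_s''$, $y\gamma_s=-2s\gamma_s'$, and $\gamma_s*\gamma_t=\gamma_{s+t}$. Constants $C$ depend only on their subscripts and may vary from line to line.

\section{Background Items\label{sec2}}

All that we need of Lamperti's description of $L^p$-isometries \cite{Lamp} is the following fact, which has a direct proof. In the next two lemmas $\B$ is either $\C$ or the closed unit disc. By (ii), $U$ and $U^{-1}$ preserve the class of $\B$-valued functions.

\begin{lemma}
\label{invariance}Let $1\leq r_1,\dots,r_d<\infty$. Let $\Psi:\B^d\to[0,\infty)$ be continuous and bounded by a multiple of $\sum_i|z_i|^{r_i}$, with $\Psi(\zeta z)=\Psi(z)$ for all scalars $|\zeta|=1$. Then for all $\B$-valued $f_i\in L^{r_i}(\mu)$ and all $m\in\Z$,
\[
\int_\Omega\Psi(U^mf_1,\dots,U^mf_d)\,d\mu=\int_\Omega\Psi(f_1,\dots,f_d)\,d\mu.
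\]
\end{lemma}

\begin{proof}
If $\mu(E)<\infty$, then $|U^m\chi_E|\leq1$ and $\int|U^m\chi_E|=\int|U^m\chi_E|^2=\mu(E)$. Hence $|U^m\chi_E|$ is the indicator of a set $E'$ with $\mu(E')=\mu(E)$. If $E$ and $F$ are disjoint, then $(E\cup F)'\subseteq E'\cup F'$ has measure $\mu(E')+\mu(F')$, so $E'\cap F'$ is null. Thus for $(f_1,\dots,f_d)=\sum_lz^{(l)}\chi_{E_l}$, with finitely many disjoint sets $E_l$ of finite measure, both integrals equal $\sum_l\Psi(z^{(l)})\mu(E_l)$. The general case follows by approximation and dominated convergence, since a sequence converging in $L^{r_i}$ has a subsequence that converges a.e.\ and has a majorant in $L^{r_i}$.
\end{proof}

This gives a version of Calder\'on's transference principle \cite{Cal}.

\begin{lemma}
\label{transfer}Let $Q$ be the supremum of countably many functions $\B^\Z\times\B^\Z\to[0,\infty)$, each continuous for the product topology and invariant under $(a,b)\mapsto(\zeta a,\zeta b)$ for $|\zeta|=1$. Let $1\leq r_1,r_2<\infty$, and suppose that
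\begin{equation}
\sum_{m\in\Z}Q(\tau^ma,\tau^mb)\leq B\left(\|a\|_{\ell^{r_1}}^{r_1}+\|b\|_{\ell^{r_2}}^{r_2}\right) \label{hyp}
\end{equation}
for all finitely supported $a,b\in\B^\Z$. Then for all $\B$-valued $f\in L^{r_1}(\mu)$, $g\in L^{r_2}(\mu)$,
\[
\int_\Omega Q(f_\omega,g_\omega)\,d\mu(\omega)\leq2B\left(\|f\|_{L^{r_1}}^{r_1}+\|g\|_{L^{r_2}}^{r_2}\right).
\]
\end{lemma}

\begin{proof}
Passing to finite maxima and using monotone convergence, we may assume that $Q$ is continuous. Put $N=\|f\|_{L^{r_1}}^{r_1}+\|g\|_{L^{r_2}}^{r_2}$, and for a finite interval $I\subset\Z$ put $J(I)=\int Q(\chi_If_\omega,\chi_Ig_\omega)\,d\mu$. Apply Lemma \ref{invariance} to the functions $U^nf$, $U^ng$ ($n\in I-m$); its growth condition follows from (\ref{hyp}). We get
\[
\int_\Omega Q\bigl(\tau^m(\chi_If_\omega),\tau^m(\chi_Ig_\omega)\bigr)\,d\mu=J(I-m).
\]
Taking $I=[-2L,2L]$ and integrating (\ref{hyp}), we find that $\sum_{|m|\leq L}J(I-m)\leq(4L+1)BN$. So $J(I_L)\leq2BN$ for some interval $I_L\supseteq[-L,L]$. Let $L\to\infty$ and use Fatou's lemma.
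\end{proof}

Next we state Lacey's theorem. It is the case $\alpha=-1$, $K(y)=1/y$ of Theorems 1.1 and 1.5 in \cite{Lacey}, together with the remark following Theorem 1.1 there.

\begin{theorem}
\label{lacey}Assume (\ref{exps}). For $F\in L^{p_1}(\R)$ and $G\in L^{p_2}(\R)$, the function
\begin{align*}
\mathcal{L}(x)={}&\sup_{r>0}\frac1{2r}\int_{-r}^r|F(x+y)G(x-y)|\,dy\\
&+\sup_{0<\varepsilon<r}\left|\int_{\varepsilon<|y|<r}F(x+y)G(x-y)\,\frac{dy}{y}\right|
\end{align*}
satisfies $\|\mathcal{L}\|_{L^{p_3}}\leq C_{p_1,p_2}\|F\|_{L^{p_1}}\|G\|_{L^{p_2}}$.
\end{theorem}

Its transferred form is due to Berkson, Blasco, Carro and Gillespie \cite{BBCG}. We include the usual step function argument.

\begin{corollary}
\label{maximal}Assume (\ref{exps}), and let $\mathcal{M}(f,g)=\sup_k\left(|A_{k,U}(f,g)|+|H_{k,U}(f,g)|\right)$. Then $\|\mathcal{M}(f,g)\|_{L^{p_3}}\leq C_{p_1,p_2}\|f\|_{L^{p_1}}\|g\|_{L^{p_2}}$.
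\end{corollary}

\begin{proof}
We have $\mathcal{M}(f,g)(\omega)=M(f_\omega,g_\omega)$, where
\[
M(a,b)=\sup_k\Bigl(\Bigl|\frac1k\sum_{n=0}^{k-1}a(n)b(-n)\Bigr|+\Bigl|\sum_{0<|n|\leq k}\frac{a(n)b(-n)}n\Bigr|\Bigr).
\]
For finitely supported $a,b$, let $F=\sum_na(n)\chi_{[n-1/4,n+1/4]}$, and form $G$ from $b$ in the same way. If $m\in\Z$, $|x-m|\leq\frac18$, and $\delta=\frac14-|x-m|$, then
\[
F(x+y)G(x-y)=\sum_nw(n)\chi_{[n-\delta,n+\delta]}(y),\qquad w(n)=a(m+n)b(m-n).
\]
The choice $r=k+\frac12$ gives $k^{-1}\sum_{|n|\leq k}|w(n)|\leq C\mathcal{L}(x)$, and dyadic summation then gives $\sum_{n\neq0}|w(n)|n^{-2}\leq C\mathcal{L}(x)$. Since $\int_{n-\delta}^{n+\delta}dy/y=2\delta/n+O(n^{-2})$ for $n\neq0$, the choice $\varepsilon=\frac12$ now yields $M(\tau^ma,\tau^mb)\leq C\mathcal{L}(x)$. By Theorem \ref{lacey} and Young's inequality, $Q=M^{p_3}$ satisfies (\ref{hyp}) with $\B=\C$ and $r_i=p_i$. Apply Lemma \ref{transfer} to $f,g$ of norm one, and use homogeneity.
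\end{proof}

Our last background item reduces both kinds of averages to Gaussian ones. For integers $q\geq2$ and real $s\geq1$, define $K_{q,s}\in\ell^1(\Z)$ by
\[
K_{q,s}(n)=\frac{\gamma^{(q)}(n/\sqrt s)}{n}\quad(n\neq0),\qquad K_{q,s}(0)=\frac{\gamma^{(q+1)}(0)}{\sqrt s}.
\]
The value at $0$ is chosen so that, for every $n\in\Z$,
\begin{equation}
\partial_sK_{q,s}(n)=-\tfrac12\,s^{(q-1)/2}\,\gamma_s^{(q+1)}(n). \label{dK}
\end{equation}
The proof of the next lemma follows Karamata's method \cite{Kar}.

\begin{lemma}
\label{tauber}Let $w$ be a bounded sequence such that $\lim_{s\to\infty}\sum_nw(n)K_{q,s}(n)$ exists in $\C$ for every $q\geq2$. Then $k^{-1}\sum_{n=0}^{k-1}w(n)$ and $\sum_{0<|n|\leq k}w(n)/n$ converge as $k\to\infty$.
\end{lemma}

\begin{proof}
We may assume $w(0)=0$. Call $\kappa:\R\to\R$ \emph{admissible} if it is continuous off a finite set and $(1+y^2)\kappa(y)$ is bounded. Put $R_r\kappa=r^{-1}\sum_nw(n)\kappa(n/r)$. By convergence of Riemann sums,
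\begin{equation}
\limsup_{r\to\infty}|R_r\kappa|\leq\|w\|_{\ell^\infty}\|\kappa\|_{L^1}. \label{riemann}
\end{equation}
Let $\mathcal{S}$ consist of the functions $\kappa=P\gamma$, with $P$ a real polynomial, such that $\int y\kappa=\int y^2\kappa=0$. For $\kappa\in\mathcal{S}$, the function $y\kappa$ is a linear combination of the $\gamma^{(q)}$, and the two moment conditions exclude $q=0$ and $q=1$. So $R_r\kappa$ converges as $r\to\infty$, by the hypothesis with $s=r^2$.

The space $\mathcal{S}$ is dense in $L^1(\R)$. Indeed, if $\phi\in L^\infty(\R)$ annihilates $\mathcal{S}$, then by linear algebra there are constants $b_1,b_2$ such that $\phi-b_1y-b_2y^2$ is orthogonal in $L^2(\gamma\,dy)$ to all polynomials. The Hermite polynomials are complete, so $\phi=b_1y+b_2y^2$ a.e., and boundedness forces $\phi=0$.

By (\ref{riemann}), $R_r\kappa$ therefore converges for every admissible $\kappa$. The choice $\kappa=\chi_{[0,1)}$ gives the first assertion. For the second, take $\kappa(y)=\bigl(\chi_{[-1,1]}(y)-\gamma''(y)/\gamma''(0)\bigr)/y$, with $\kappa(0)=0$. Then
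\[
\sum_{0<|n|\leq k}\frac{w(n)}n=R_k\kappa+\frac1{\gamma''(0)}\sum_nw(n)K_{2,k^2}(n),
\]
and both terms on the right converge.
\end{proof}

\section{Discrete and Transferred Variation Estimates\label{sec3}}

Let $\mathbf{a}=(a_1,a_2,a_3)$ be a triple of finitely supported sequences. For $s\geq1$ and $\xi\in\T$, define $u=(u_1,u_2,u_3)$ by
\[
u_j(y)=\sum_na_j(n)\,e^{-in\xi}\,\gamma_s(y-n)\qquad(y\in\R).
\]
Primes will denote derivatives in $y$. Put
\[
\alpha=(\alpha_1,\alpha_2,\alpha_3)=(1,1,-2),\qquad(c_1,c_2,c_3)=(1,1,6).
\]
The $c_j$ are chosen so that $c_j\geq1$ and $2+3c_j=5\alpha_j^2$. For $x\in\R$, define the local norms
\[
\|v\|_{(j)}^2=\int_\R|v(y)|^2\,\gamma_{c_js}(\alpha_jx-y)\,dy,\qquad
\|(v_1,v_2,v_3)\|^2=\sum_{j=1}^3\|v_j\|_{(j)}^2,
\]
and let $\langle\cdot,\cdot\rangle$ be the inner product belonging to $\|\cdot\|$, linear in its first argument. Thus $\|u\|$ is a function of $(x,\xi,s)$. If $\mathbf{a}\neq0$ it never vanishes, because distinct translates of a Gaussian are linearly independent. Set $\eta=\im\langle u',u\rangle/\|u\|^2$ (and $\eta=0$ if $\mathbf{a}=0$). This number does not depend on $y$, and
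\begin{equation}
\|u'-i\eta u\|^2=\|u'\|^2-\eta^2\|u\|^2. \label{pyth}
\end{equation}

\begin{definition}
The \emph{energy} and the \emph{dissipation} of $\mathbf{a}$ at scale $s$ are
\begin{align*}
\E(s,\mathbf{a})&=\sqrt s\int_\R\int_\T\|u\|^3\,d\xi\,dx,\\
\D(s,\mathbf{a})&=\sqrt s\int_\R\int_\T\|u\|\,\|u'-i\eta u\|^2\,d\xi\,dx.
\end{align*}
\end{definition}

The dissipation measures how far $u_1,u_2,u_3$ are from being, locally, multiples of one and the same exponential $e^{i\eta y}$. We need three facts: the energy decreases at rate at least $\D$; $\D$ dominates our trilinear forms; and altering a small component of $\mathbf{a}$ costs little energy.

\begin{lemma}
\label{monotone}$\D(s,\mathbf{a})\leq-\partial_s\E(s,\mathbf{a})$.
\end{lemma}

\begin{proof}
Assume $\mathbf{a}\neq0$. Let $v$ be one of the $u_j$, and let $\varphi=|v|^2$. The identities for $\gamma_s$ give $v_s=v''$ and $v_\xi=-i(yv+2sv')$. Hence $\varphi_s=2\re(\bar vv'')$, and
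\[
\varphi''=2|v'|^2+\varphi_s,\qquad
\varphi_\xi=4s\im(\bar vv'),\qquad
\frac{\varphi_{\xi\xi}}{4s^2}=2|v'|^2-\varphi_s-\frac\varphi s.
\]
The first and third of these combine to give
\[
3\varphi_s+\frac\varphi s=2\varphi''-\frac{\varphi_{\xi\xi}}{4s^2}-2|v'|^2.
\]
Integrate this against $\gamma_{c_js}(\alpha_jx-y)\,dy$. When $\partial_s$ is moved outside the integral, the heat equation for the weight changes the coefficient of $\varphi''$ from $2$ to $2+3c_j=5\alpha_j^2$. Also, the integral of $\alpha_j^2\varphi''$ is $\partial_x^2\|v\|_{(j)}^2$. Summing over $j$, we find that $\rho=\|u\|^2$ satisfies
\begin{equation}
3\rho_s+\frac\rho s=5\rho_{xx}-\frac{\rho_{\xi\xi}}{4s^2}-2\|u'\|^2,\qquad\rho_\xi=4s\eta\rho. \label{pde}
\end{equation}
The function $\rho$ is smooth, positive, and periodic in $\xi$. It and its derivatives, as well as $\|u'\|^2$, have Gaussian decay in $x$, uniformly in $\xi$ and locally uniformly in $s$. So we may differentiate under the integral sign and then integrate by parts in $x$ and $\xi$:
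\begin{align*}
\partial_s\E&=\frac{\sqrt s}2\iint\rho^{1/2}\Bigl(3\rho_s+\frac\rho s\Bigr)
=\sqrt s\iint\Bigl(-\frac{5\rho_x^2}{4\rho^{1/2}}+\frac{\rho_\xi^2}{16s^2\rho^{1/2}}-\rho^{1/2}\|u'\|^2\Bigr)\\
&\leq-\sqrt s\iint\rho^{1/2}\bigl(\|u'\|^2-\eta^2\rho\bigr).
\end{align*}
By (\ref{pyth}), the last expression is $-\D$.
\end{proof}

\begin{lemma}
\label{trilinear}If $a_3$ is supported on the even integers, then for each $q\geq2$,
\[
\Bigl|\sum_{m,n\in\Z}a_1(m+n)\,a_2(m-n)\,a_3(-2m)\,\partial_sK_{q,s}(n)\Bigr|\leq C_q\,\D(s,\mathbf{a}).
\]
\end{lemma}

\begin{proof}
Denote the sum by $\Lambda$. On $\R^3$ let $\Gamma_s=\gamma_s\otimes\gamma_s\otimes\gamma_s$ and $\beta=(1,-1,0)$, and write $\partial_\alpha=\alpha\cdot\nabla$, $\partial_\beta=\beta\cdot\nabla$. Consider the Vandermonde operator
\[
\Delta=(\partial_1-\partial_2)(\partial_2-\partial_3)(\partial_3-\partial_1)=\tfrac14\,\partial_\beta\,(\partial_\beta^2-\partial_\alpha^2),
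\]
and the function
\[
T(x,\xi)=\bigl(\partial_\beta^{q-2}\Gamma_s*\Delta(u_1\otimes u_2\otimes u_3)\bigr)(x\alpha).
\]

We first compute the integral of $T$. Since $\Gamma_s*\Gamma_s=\Gamma_{2s}$,
\[
T=\sum_{\mathbf{n}\in\Z^3}a_1(n_1)a_2(n_2)a_3(n_3)\,e^{-i(n_1+n_2+n_3)\xi}\,\bigl(\partial_\beta^{q-2}\Delta\Gamma_{2s}\bigr)(x\alpha-\mathbf{n}).
\]
Integration in $\xi$ retains the terms with $n_1+n_2+n_3=0$. As $n_3$ is even, these have $\mathbf{n}=m\alpha+n\beta=(m+n,m-n,-2m)$ with $m,n\in\Z$. Integration in $x$ annihilates the term of $\Delta$ that contains $\partial_\alpha$. Since $\Gamma_{2s}(x\alpha+t\beta)=(8\pi s)^{-3/2}e^{-3x^2/4s}e^{-t^2/4s}$, we obtain
\[
\int_\R\bigl(\partial_\beta^{q-2}\Delta\Gamma_{2s}\bigr)(x\alpha+t\beta)\,dx=c\,s^{-1/2}\,\gamma_s^{(q+1)}(t),
\]
with an absolute constant $c>0$. Taking $t=-n$ and using (\ref{dK}), we arrive at
\begin{equation}
|\Lambda|=\frac{s^{q/2}}{2c}\,\Bigl|\int_\R\int_\T T\,d\xi\,dx\Bigr|. \label{intT}
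\end{equation}

Next we estimate $T$ at a fixed point $(x,\xi)$. There $\eta$ is a constant. The operators $X_j=\partial_j-i\eta$ commute and have the same differences as the $\partial_j$, so expanding the Vandermonde product gives
\[
-\Delta=(\partial_1-\partial_2)X_1X_2+(\partial_2-\partial_3)X_2X_3+(\partial_3-\partial_1)X_3X_1.
\]
Move the factors in parentheses onto $\Gamma_s$. This writes $T$ as a sum of at most $C_q$ terms of the form
\[
\pm\prod_{j=1}^3\bigl(\gamma_s^{(\nu_j)}*v_j\bigr)(\alpha_jx),\qquad\nu_1+\nu_2+\nu_3=q-1,
\]
where $v_j=u_j'-i\eta u_j$ for two values of $j$, and $v_j=u_j$ for the third. Since $c_j\geq1$, we have $\int|\gamma_s^{(\nu)}|^2/\gamma_{c_js}\leq C_\nu s^{-\nu}$. By Cauchy--Schwarz, the $j$th factor is thus at most $C_qs^{-\nu_j/2}\|v_j\|_{(j)}$ in modulus. Therefore
\[
|T|\leq C_q\,s^{-(q-1)/2}\,\|u\|\,\|u'-i\eta u\|^2,
\]
and the lemma follows from (\ref{intT}).
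\end{proof}

\begin{lemma}
\label{switch}Let $\mathbf{a}$ and $\tilde{\mathbf{a}}$ be triples of finitely supported sequences bounded by $1$. Suppose that they differ only in the $j$th component, and that $a_j$ and $\tilde a_j$ are bounded by $\lambda$. Then for $s\geq1$,
\[
|\E(s,\mathbf{a})-\E(s,\tilde{\mathbf{a}})|\leq C\lambda\,\|a_j-\tilde a_j\|_{\ell^1}.
\]
\end{lemma}

\begin{proof}
For $l=1,2,3$, put $\theta_l(n,x)=\|\gamma_s(\cdot-n)\|_{(l)}$. From $\gamma_s^2=(8\pi s)^{-1/2}\gamma_{s/2}$ we get $\theta_l(n,x)^2=(8\pi s)^{-1/2}\gamma_{(c_l+1/2)s}(\alpha_lx-n)$. Hence $\int_\R\theta_l(n,x)\,dx\leq C$. Since $s\geq1$, Parseval's identity also gives
\begin{equation}
\int_\T\|u_l\|_{(l)}^2\,d\xi=\sum_n|a_l(n)|^2\,\theta_l(n,x)^2\leq Cs^{-1/2}\|a_l\|_{\ell^\infty}^2, \label{parseval}
\end{equation}
and likewise for $\tilde u_l$. By the mean value theorem for $t^{3/2}$ and the triangle inequality,
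\begin{multline*}
\bigl|\|u\|^3-\|\tilde u\|^3\bigr|\leq\tfrac32\bigl(\|u\|+\|\tilde u\|\bigr)\,\bigl|\|u_j\|_{(j)}^2-\|\tilde u_j\|_{(j)}^2\bigr|\\
\leq\tfrac32\bigl(\|u\|+\|\tilde u\|\bigr)\bigl(\|u_j\|_{(j)}+\|\tilde u_j\|_{(j)}\bigr)\sum_n|a_j(n)-\tilde a_j(n)|\,\theta_j(n,x).
\end{multline*}
The last sum does not depend on $\xi$. By Cauchy--Schwarz and (\ref{parseval}), the product in front of it has $\xi$-integral at most $C\lambda s^{-1/2}$. Integrate in $x$ and multiply by $\sqrt s$.
\end{proof}

For bounded sequences $a,b$ and $0<\varepsilon\leq1$, we now put
\begin{align*}
W_{q,s}(a,b)&=\sum_na(n)\,b(-n)\,K_{q,s}(n),\\
V_{q,\varepsilon}(a,b)&=\sup\sum_l\bigl(|W_{q,t_l}(a,b)-W_{q,s_l}(a,b)|-\varepsilon\bigr)_+.
\end{align*}
The supremum is over all finite families of disjoint intervals $(s_l,t_l]\subset(1,\infty)$ with rational endpoints. This is the quantity known in probability as the truncated variation of $s\mapsto W_{q,s}(a,b)$.

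\begin{theorem}
\label{discrete}If $q\geq2$, $0<\varepsilon\leq1$, and $a,b$ are finitely supported and bounded by $1$, then
\[
\sum_{m\in\Z}V_{q,\varepsilon}(\tau^ma,\tau^mb)\leq\frac{C_q}\varepsilon\left(\|a\|_{\ell^1}+\|b\|_{\ell^1}\right).
\]
\end{theorem}

\begin{proof}
Let $\mathcal{F}$ be a finite set of pairs $(m,I)$, where $m\in\Z$ and $I$ is an interval as above, the intervals paired with any one $m$ being disjoint. Let $z_{m,I}$ be the increment of $s\mapsto W_{q,s}(\tau^ma,\tau^mb)$ over $I$. It suffices to bound $\sum_{\mathcal{F}}(|z_{m,I}|-\varepsilon)$, and we may assume that all $z_{m,I}\neq0$.

Fix $0<\lambda\leq1$. For $s\geq1$, define a sequence $h_s$ by
\[
h_s(-2m)=\lambda\,\overline{z_{m,I}}/|z_{m,I}|\quad\text{if }(m,I)\in\mathcal{F}\text{ and }s\in I,
\]
all its other entries being zero. Let $e(s)=\E(s,(a,b,h_s))\geq0$. Away from the finitely many endpoints, $h_s$ is locally constant in $s$. So, if $S$ exceeds all the endpoints, Lemmas \ref{trilinear} and \ref{monotone} give
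\begin{align*}
\lambda\sum_{\mathcal{F}}|z_{m,I}|&=\int_1^S\sum_{m,n}a(m+n)\,b(m-n)\,h_s(-2m)\,\partial_sK_{q,s}(n)\,ds\\
&\leq C_q\int_1^S-\frac{de}{ds}\,ds\leq C_q\bigl(e(1)+J\bigr),
\end{align*}
where $J$ is the sum of the absolute values of the jumps of $e$.

Both terms are estimated by Lemma \ref{switch}. Since $h_1=0$, passing from the zero triple to $(a,b,0)$ in two steps shows that $e(1)\leq C(\|a\|_{\ell^1}+\|b\|_{\ell^1})$. Each pair in $\mathcal{F}$ changes $h_s$ twice, each time by $\lambda$ in $\ell^1$, and $|h_s|\leq\lambda$ throughout. Hence $J\leq C\lambda^2\,\#\mathcal{F}$. Thus, for some $B\geq1$ depending only on $q$,
\[
\sum_{\mathcal{F}}|z_{m,I}|\leq\frac B\lambda\left(\|a\|_{\ell^1}+\|b\|_{\ell^1}\right)+B\lambda\,\#\mathcal{F}.
\]
Take $\lambda=\varepsilon/B$.
\end{proof}

\begin{corollary}
\label{transferred}Let $f,g\in L^1(\mu)$ be bounded by $1$. Then for a.e.\ $\omega$, the limit $\lim_{s\to\infty}W_{q,s}(f_\omega,g_\omega)$ exists in $\C$ for every $q\geq2$.
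\end{corollary}

\begin{proof}
Let $\B$ be the closed unit disc. Since $K_{q,s}\in\ell^1$, each $W_{q,s}$ is continuous on $\B^\Z\times\B^\Z$, and $W_{q,s}(\zeta a,\zeta b)=\zeta^2W_{q,s}(a,b)$. By Theorem \ref{discrete}, Lemma \ref{transfer} applies to $Q=V_{q,\varepsilon}$ with $r_1=r_2=1$. So, off a null set, $V_{q,1/l}(f_\omega,g_\omega)<\infty$ for all integers $q\geq2$ and $l\geq1$. Fix such an $\omega$. If the continuous function $s\mapsto W_{q,s}(f_\omega,g_\omega)$ failed the Cauchy criterion at infinity, then for some $l$ its increments would exceed $2/l$ in modulus on infinitely many disjoint intervals with rational endpoints. This would make $V_{q,1/l}(f_\omega,g_\omega)$ infinite.
\end{proof}

\section{Proof of Theorem \ref{main}\label{sec4}}

Let $B_k$ stand for either $A_{k,U}$ or $H_{k,U}$.

Part (i). Suppose first that $f,g\in L^1(\mu)\cap L^\infty(\mu)$. By bilinearity we may assume $|f|,|g|\leq1$. For a.e.\ $\omega$, Corollary \ref{transferred} shows that the bounded sequence $w(n)=(U^nf)(\omega)\,(U^{-n}g)(\omega)$ satisfies the hypothesis of Lemma \ref{tauber}. Hence $B_k(f,g)(\omega)$ converges. In particular this proves Theorem \ref{finite}, without any appeal to Theorem \ref{lacey}.

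Part (ii). Now let $f\in L^{p_1}(\mu)$ and $g\in L^{p_2}(\mu)$. For integrable simple functions $f_0,g_0$, Part (i) and bilinearity give, a.e.,
\[
\limsup_{k,l\to\infty}|B_k(f,g)-B_l(f,g)|\leq2\mathcal{M}(f-f_0,g)+2\mathcal{M}(f_0,g-g_0).
\]
By Corollary \ref{maximal}, the right side tends to $0$ in $L^{p_3}(\mu)$ as $f_0\to f$ in $L^{p_1}(\mu)$ and $g_0\to g$ in $L^{p_2}(\mu)$. So the left side vanishes a.e., and $B_k(f,g)$ converges a.e.\ to a function $B_\infty$. Finally, $|B_k(f,g)-B_\infty|\leq2\mathcal{M}(f,g)\in L^{p_3}(\mu)$, and dominated convergence gives $\int_\Omega|B_k(f,g)-B_\infty|^{p_3}\,d\mu\to0$. \ $\square$

\end{document}
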